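\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.9cm,right=2.9cm,top=3cm,bottom=3cm]{geometry}
\usepackage[T1]{fontenc}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\G}{\mathcal G}
\newcommand{\1}{\mathbf 1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{rem}{Remark}
\newtheorem{assumption}{Assumption}

\title[Interaction graphs under arbitrary hidden input]{Estimating the interaction graph of stochastic neuronal dynamics under arbitrary hidden input}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask whether a synapse between two neurons can be told apart from hidden common input when only their two spike trains are observed. The network is a Galves--L\"ocherbach system whose spiking rate functions depend on time in an unknown and merely measurable way. No stationarity, smoothness or separation of time scales is assumed. We construct a pairwise statistic that recovers the existence, direction and sign of each synapse. For relative synaptic strength $\tau$ and in-degree $d$, a recording of length $\exp\{O(\log(1/\tau)\log(d/\tau))\}$ suffices. Conversely, a connected pair can be indistinguishable from two unconnected neurons with a common drive up to time $\exp\{c\log^2(1/\tau)\}$. The optimal recording time is therefore $\exp\{\Theta(\log^2(1/\tau))\}$ whenever $d\ge2$ is at most polynomial in $1/\tau$.
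\end{abstract}

\maketitle

\section{Introduction}

We study the inference of synapses between recorded neurons that are also driven by something unrecorded: a stimulus, a brain rhythm, a change of state of the animal. Such a drive correlates neurons that are not connected. Separating its effect from that of a synapse is the \emph{common input problem}, which goes back at least to Perkel, Gerstein and Moore \cite{PGM}. We work in the model of Galves and L\"ocherbach \cite{GL}, in continuous time. A neuron spikes at a rate determined by its membrane potential. The potential adds up the inputs received since the last spike of the neuron, and returns to zero at every spike.

Duarte et al.\ \cite{DGLO} estimated the interaction graph of this model from the joint activity of many neurons. De Santis, Galves, Nappo and Piccioni \cite{DGNP} showed that two spike trains are enough to decide whether $j$ acts on $i$. They compare the frequency of a spike of $i$ just after the pattern ``$i$, then $j$'' with its frequency just after a spike of $i$ alone. Their test needs a time of order $d^2\tau^{-4}$, where $d$ bounds the in-degree and $\tau$ is the relative strength of a synapse. De Santis \cite{DS} refined the estimator, and De Santis et al.\ \cite{DGNPP} extended the method to leakage and gradual inhibition.

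In all these works the network is closed and its rate functions do not change with time. The pairwise method depends on this. Take two unconnected neurons whose common rate alternates slowly between $\alpha$ and $\beta$, and time slots of length $\Delta$. The two frequencies above then differ by
\[
\Delta\,\frac{\alpha\beta(\beta-\alpha)^2}{(\alpha+\beta)(\alpha^2+\beta^2)}+O(\Delta^2),
\]
as they would for an excitatory synapse. The methods known to us that allow a hidden drive restrict it in some way. It may be locked to repeated trials \cite{PGM}, follow a latent parametric model \cite{KP}, or be slow compared with the synapse \cite{PSM,SMRA}. The closest rigorous result is that of Mossel and Sridhar \cite{MS}, who recover the undirected graph of a non-stationary linear Hawkes process from pairs. Their baseline rates must have bounded logarithmic derivative, and they leave the removal of their smoothness assumption as an open problem. For general spike train models, unrestricted rate fluctuations are a known source of non-identifiability \cite{AGH}.

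We show that for neurons with reset the drive needs no regularity at all, and we determine the cost in recording time. The rate functions below depend on time arbitrarily, within fixed bounds. The signed, directed graph can still be recovered from pairs (Theorem~\ref{th:upper}), and under arbitrary gain modulation so can the synaptic strengths (Corollary~\ref{cor:weight}). The time required is quasi-polynomial in $1/\tau$, and no method can do essentially better (Theorem~\ref{th:lower}). In particular no bound polynomial in $d$ and $1/\tau$, like the one in \cite{DGNP}, survives an arbitrary drive.

The idea of the estimator is to let the neuron serve as its own control. We wait for the pattern ``$i$, then $j$'', as in \cite{DGNP}, and count the spikes of $i$ in the next slot. Only the first of them feels the spike of $j$, because it resets the potential. Without a synapse the count is nearly Poisson, and all that the drive can change is its mean, which stays in $[\alpha\Delta,\beta\Delta]$. We choose signed weights on the counts that almost annihilate all these Poisson laws at once, yet respond to a change in the rate of the first spike. For the lower bound we show that the likelihood of the connected pair is, up to a tiny error, a linear combination of Poisson likelihoods with controlled coefficients. The exponent $\log^2(1/\tau)$ comes from the Hardy--Ramanujan growth of the number of integer partitions.

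Several ingredients have precedents. Signed weights on Poisson counts come from the problem of unseen species \cite{GT,WY}. Obtaining least favourable priors by duality follows \cite{WY,PW}. Lemma~\ref{lem:max} is a many-point relative of the logarithmic bound for triangular truncation \cite{KwP}, and its proof uses the digit-skipping search of \cite{Mor}. Refractoriness has been proposed as a natural instrument in experiments with optogenetic stimulation \cite{LSH}; our setting is purely observational.

Section~2 contains the model and the statements. Theorems \ref{th:mean}, \ref{th:upper} and \ref{th:lower} are proved in Sections 3, 4 and 5.

\section{Definitions and main results}

A network consists of
\begin{itemize}
\item a finite set $I$ of neurons, with a subset $F$ of \emph{recorded} neurons;
\item real synaptic weights $w_{k\to i}$, with $w_{i\to i}=0$, and initial potentials $U^i(0)$;
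\item Borel \emph{rate functions} $\phi_i:[0,\infty)\times\mathbb R\to[0,\infty)$, nondecreasing in the second variable, such that $\bar\phi_i(t)=\sup_u\phi_i(t,u)$ is locally integrable.
\end{itemize}
Put $\V^i_\pm=\{k:\pm w_{k\to i}>0\}$ and $\V^i=\V^i_+\cup\V^i_-$. Let $N^i$ be the counting measure of the spikes of $i$, and let $L^i(t)$ be its last spike in $(0,t]$. The membrane potential is
\[
U^i(t)=\begin{cases}U^i(0)+\sum_k w_{k\to i}N^k(0,t],& N^i(0,t]=0,\\[1mm]
\sum_k w_{k\to i}N^k(L^i(t),t],& N^i(0,t]>0,\end{cases}
\]
and $N^i$ has intensity $\phi_i(t,U^i(t-))$. To construct the process, take independent unit Poisson measures $\Pi^i$ on $[0,\infty)^2$, with filtration $(\F_t)$. Neuron $i$ spikes at $t$ when $\Pi^i$ has an atom $(t,x)$ with $x\le\phi_i(t,U^i(t-))$. Only finitely many atoms lie below the $\bar\phi_i$ in bounded time, so this defines the process uniquely.

The dependence of $\phi_i$ on $t$ is the hidden drive. It is unknown, and it may be shared between neurons in any way. A random drive independent of the $\Pi^i$ is covered by conditioning on it. We observe $N^i$ on $[0,T]$ for $i\in F$.

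\begin{assumption}\label{ass}
For some $0<\alpha<\beta$, $0<\delta<\beta$ and $d\ge1$:
\begin{enumerate}
\item $\alpha\le\phi_i\le\beta$ for every $i\in F$;
\item $|\V^i|\le d$ for every $i\in F$, and $\int_0^T\bar\phi_k(t)\,dt\le\beta T$ for every $k\in I$;
\item if $i,j\in F$ and $j\in\V^i$, then
\[
\frac1T\int_0^T|\phi_i(t,w_{j\to i})-\phi_i(t,0)|\,dt\ge\delta .
\]
\end{enumerate}
\end{assumption}

The hypotheses of \cite{DGNP} imply Assumption~\ref{ass}, and as there we write
\[
s=\alpha/\beta,\qquad \tau=\delta/\beta .
\]
Unrecorded neurons may fall silent or burst, and the drive may make a synapse ineffective for part of the time.

Fix distinct $i,j\in F$, an integer $n\ge1$ and $\Delta>0$. For $t\ge0$ consider the slots $J_l=(t+(l-1)\Delta,\,t+l\Delta]$, $l=1,2,3$, and the event
\[
C_t=\{N^i(J_1)=1,\ N^j(J_1)=0,\ N^i(J_2)=0,\ N^j(J_2)=1\}.
\]
Define the weights
\[
p(l)=\frac{(-1)^{l+1}\,n!}{(n-l)!\,(\beta\Delta)^{l}}\quad(0\le l\le n),\qquad p(l)=0\quad(l>n),
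\]
and the variables
\[
Y^0_t=\frac{\1_{C_t}}{(\beta\Delta)^2},\qquad Y_t=Y^0_t\;p\big(N^i(J_3)\big).
\]
Finally put
\[
f_0(v)=\phi_i(v,0),\qquad f_1(v)=\phi_i(v,w_{j\to i}),\qquad
m_t=\sum_{k\in\V^i\setminus\{j\}}\int_t^{t+3\Delta}\bar\phi_k(v)\,dv .
\]

\begin{theorem}\label{th:mean}
Suppose that Assumption~\ref{ass}(1) holds and $\beta\Delta\le1/8$. Then $\pi_t=\E(Y^0_t\mid\F_t)$ lies in $[s^2/2,1]$, and there is a deterministic number $\theta_t$ such that
\begin{equation}\label{eq:mean}
\big|\E(Y_t\mid\F_t)-\pi_t\theta_t\big|\le(1-s)^n+2^n(2m_t+3\beta\Delta).
\end{equation}
If $j\notin\V^i$ then $\theta_t=0$. If $j\in\V^i_\pm$ then
\begin{equation}\label{eq:signal}
\pm\theta_t\ge\frac1\beta\int_0^\Delta|f_1-f_0|(t+2\Delta+y)\,\frac{ny^{n-1}}{\Delta^n}\,dy .
\end{equation}
\end{theorem}

No modulus of continuity of the drive appears in \eqref{eq:mean}. We now choose
\begin{equation}\label{eq:param}
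\varepsilon=\frac{s^2\tau}{16},\qquad n=\Big\lceil\frac1s\log\frac1\varepsilon\Big\rceil,\qquad \beta\Delta=\frac{\varepsilon}{9d\,2^n},
\end{equation}
and define
\[
Z^{j\to i}=\frac1T\int_0^{T-3\Delta}Y_t\,dt,\qquad
\hat\V^i_\pm=\{j\in F\setminus\{i\}:\ \pm Z^{j\to i}\ge3\varepsilon\}.
\]
The integrand is piecewise constant and depends only on the spike times of $i$ and $j$. Let $\hat\V^i=\hat\V^i_+\cup\hat\V^i_-$.

\begin{theorem}\label{th:upper}
Suppose that Assumption~\ref{ass} holds and $\beta T\ge1$. For distinct $i,j\in F$,
\begin{align*}
j\notin\V^i&\quad\Longrightarrow\quad\Prob(j\notin\hat\V^i)\ge1-2e^{-\omega T},\\
j\in\V^i_\pm&\quad\Longrightarrow\quad\Prob(j\in\hat\V^i_\pm)\ge1-2e^{-\omega T},
\end{align*}
where
\begin{equation}\label{eq:omega}
\omega=\frac{\beta\,\varepsilon^2(\beta\Delta)^{2n+3}}{6\,n^{2n}}\ \ge\ \beta\exp\Big\{-C\log\frac2\tau\,\log\frac{2d}\tau\Big\}
\end{equation}
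and $C$ depends only on $s$. The signed directed graph on $F$ is thus recovered exactly with probability at least $1-2|F|^2e^{-\omega T}$.
\end{theorem}

When the drive acts as a gain, the same statistic measures the synapse. Let $Z^{j\to i}_0=T^{-1}\int_0^{T-3\Delta}Y^0_t\,dt$.

\begin{corollary}\label{cor:weight}
Suppose that Assumption~\ref{ass}(1)--(2) holds, $\beta T\ge1$, and $\phi_i(t,u)=g_i(t)\varphi_i(u)$. Use \eqref{eq:param} with any $\tau\in(0,1)$. With probability at least $1-4e^{-\omega T}$,
\[
\Big|1+\frac{Z^{j\to i}}{Z_0^{j\to i}}-\frac{\varphi_i(w_{j\to i})}{\varphi_i(0)}\Big|\le\frac\tau s .
\]
\end{corollary}

We turn to the converse. Take $F=\{i,j\}$. Among the networks satisfying Assumption~\ref{ass}, let $\mathcal M_0$ be those with $w_{j\to i}=0$ and $\mathcal M_1$ those with $w_{j\to i}\ne0$. Define
\[
\mathcal R(T)=\inf_\psi\Big\{\sup_{\mathcal M_0}\E\psi+\sup_{\mathcal M_1}\E(1-\psi)\Big\},\qquad
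T^*=\sup\{T:\mathcal R(T)>1/2\},
\]
where $\psi$ ranges over the $[0,1]$-valued functions of the two spike trains on $[0,T]$.

\begin{theorem}\label{th:lower}
There are $c,\tau_0>0$, depending only on $s$, such that $\mathcal R(T)\ge9/10$ whenever
\[
d\ge2,\qquad\tau\le\tau_0,\qquad \tau^{-1}\le\beta T\le\exp\{c\log^2(1/\tau)\}.
\]
This holds even if $\mathcal M_0$ is reduced to networks of two unconnected neurons. If $d\ge\tau^{-a}$ for some $a>0$, it also holds when all neurons, recorded or not, are required to satisfy $\alpha\le\phi_k\le\beta$; the constants then depend on $s$ and $a$.
\end{theorem}

Theorem~\ref{th:upper} gives $\mathcal R(T)\le4e^{-\omega T}$ for $\beta T\ge1$. Together with Theorem~\ref{th:lower} this determines the order of $\log(\beta T^*)$.

\begin{corollary}\label{cor:rate}
Fix $s\in(0,1)$ and $b>0$. There are $c,C>0$ such that, for all small $\tau$ and all $2\le d\le\tau^{-b}$,
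\[
\exp\{c\log^2(1/\tau)\}\le\beta T^*\le\exp\{C\log^2(1/\tau)\}.
\]
\end{corollary}

This range includes fixed degree, the mean-field scaling $\tau\asymp1/d$ and the balanced scaling $\tau\asymp d^{-1/2}$.

\begin{rem}\normalfont
The proofs of Theorems \ref{th:mean} and \ref{th:upper} use the form of the intensity only for the target neuron $i$. The intensity of $j$ may be any predictable process with values in $[\alpha,\beta]$, and that of any other neuron $k$ any predictable process bounded by $\bar\phi_k$. The drive may also react to the network: it is enough that $\phi_i(t,\cdot)$ be $\F_{t-3\Delta}$-measurable and that Assumption~\ref{ass} hold almost surely.
\end{rem}

\begin{rem}\normalfont
These results concern what spike trains can reveal within the model. The constants are far too large for real recordings, and the estimator uses very short interspike intervals, which an absolute refractory period would exclude. We do not determine the order of $\log(\beta T^*)$ when $d=1$, when $d$ is superpolynomial in $1/\tau$, or when $d$ is fixed and the unrecorded neurons obey the pointwise bounds. Theorem~\ref{th:upper} applies in all these cases.
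\end{rem}

\section{Proof of Theorem \ref{th:mean}}

We first consider neuron $i$ in the slot $J_3$, started from the potential $w_{j\to i}$ and receiving no input. Select the first atom of $\Pi^i$ in $J_3$ below the graph of $f_1$, and then all later atoms in $J_3$ below the graph of $f_0$. Let $\tilde K$ be the number of selected atoms. Put
\[
q(x)=\Big(1-\frac x{\beta\Delta}\Big)^n,\qquad x(v)=\int_v^{t+3\Delta}f_0,\qquad W(v)=-q'(x(v)),
\]
and define
\begin{equation}\label{eq:theta}
\theta_t=\int_{J_3}(f_1-f_0)(v)\,W(v)\,dv .
\end{equation}
The weights were chosen so that
\begin{equation}\label{eq:gen}
\sum_lp(l)\frac{x^l}{l!}=-q(x),\qquad\sum_l|p(l)|\frac{(\beta\Delta)^l}{l!}=2^n .
\end{equation}
Since $\frac d{dv}q(x(v))=f_0(v)W(v)$ almost everywhere, and $\alpha\Delta\le x(t+2\Delta)\le\beta\Delta$, we also have
\begin{equation}\label{eq:mass}
\int_{J_3}f_0W=1-q_t,\qquad\text{where }\ q_t=q(x(t+2\Delta))\in[0,(1-s)^n].
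\end{equation}

\begin{lemma}\label{lem:ideal}
$|\E\,p(\tilde K)-\theta_t|\le(1-s)^n+2^n\beta\Delta$.
\end{lemma}

\begin{proof}
The event that the selected atoms occur exactly at $v_1<\dots<v_l$ has density $f_1(v_1)f_0(v_2)\cdots f_0(v_l)$ times a survival factor lying in $[1-\beta\Delta,1]$. Dropping that factor and integrating gives
\[
\sigma_0=1,\qquad\sigma_l=\int_{J_3}f_1(v)\frac{x(v)^{l-1}}{(l-1)!}\,dv\le\frac{(\beta\Delta)^l}{l!}\quad(l\ge1).
\]
Thus $|\Prob(\tilde K=l)-\sigma_l|\le\beta\Delta\,(\beta\Delta)^l/l!$, and by \eqref{eq:gen}
\[
\Big|\E\,p(\tilde K)-\sum_lp(l)\sigma_l\Big|\le2^n\beta\Delta .
\]
Differentiating the first identity in \eqref{eq:gen} and using \eqref{eq:mass}, we obtain
\[
\sum_lp(l)\sigma_l=-1+\int_{J_3}f_1W=\theta_t-q_t . \qedhere
\]
\end{proof}

Next we compare the network with this isolated neuron. For $k\in\{i,j\}$ let $\bar N^k$ count the atoms of $\Pi^k$ below the level $\beta$. For other $k$ let it count the atoms below $\bar\phi_k$. These are independent Poisson processes, and $N^k\le\bar N^k$.

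\begin{lemma}\label{lem:couple}
We have $s^2/2\le\pi_t\le1$ and
\[
\big|\E(Y_t\mid\F_t)-\pi_t\,\E\,p(\tilde K)\big|\le2^{n+1}(m_t+\beta\Delta).
\]
\end{lemma}

\begin{proof}
The event $C_t$ is contained in $\bar C=\{\bar N^i(J_1)\ge1,\ \bar N^j(J_2)\ge1\}$, which has probability at most $(\beta\Delta)^2$. It contains the event that
\[
\bar N^i(J_1)=\bar N^j(J_2)=1,\qquad \bar N^j(J_1)=\bar N^i(J_2)=0,
\]
with both atoms below the level $\alpha$. That event has probability $(\alpha\Delta)^2e^{-4\beta\Delta}\ge(\alpha\Delta)^2/2$. Both events are independent of $\F_t$, which gives the bounds on $\pi_t$.

Let $G$ be the event that $\bar N^j(J_3)=0$ and $\bar N^k(t,t+3\Delta]=0$ for all $k\in\V^i\setminus\{j\}$. Then $\Prob(G^c)\le m_t+\beta\Delta$. On $C_t\cap G$, neuron $i$ is reset in $J_1$, has potential $w_{j\to i}$ at the end of $J_2$, and receives no input in $J_3$. Hence $N^i(J_3)=\tilde K$ on this event.

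In all cases, both $|p(N^i(J_3))|$ and $|p(\tilde K)|$ are bounded by
\[
\Gamma=\sum_l|p(l)|\,\1\{\bar N^i(J_3)\ge l\}.
\]
Since $\Prob(\bar N^i(J_3)\ge l)\le(\beta\Delta)^l/l!$, we get $\E\Gamma\le2^n$ from \eqref{eq:gen}. Therefore
\[
|Y_t-Y^0_t\,p(\tilde K)|\le2(\beta\Delta)^{-2}\,\1_{\bar C}\,\1_{G^c}\,\Gamma .
\]
The three random factors on the right depend on disjoint parts of the Poisson measures after time $t$. They are thus independent of each other and of $\F_t$. Also $\tilde K$ is independent of $\F_{t+2\Delta}$, which contains $C_t$. Taking conditional expectations finishes the proof.
\end{proof}

The two lemmas give \eqref{eq:mean}. If $j\notin\V^i$ then $f_1=f_0$, so $\theta_t=0$. If $j\in\V^i_\pm$ then $\pm(f_1-f_0)\ge0$ by monotonicity. For $v=t+2\Delta+y$ with $0\le y\le\Delta$ we have $x(v)\le\beta(\Delta-y)$, so
\[
W(v)=\frac n{\beta\Delta}\Big(1-\frac{x(v)}{\beta\Delta}\Big)^{n-1}\ge\frac{ny^{n-1}}{\beta\Delta^n}.
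\]
This proves \eqref{eq:signal}. \qed

\section{Proof of Theorem \ref{th:upper}}

Write $Z=Z^{j\to i}$ and $Z_0=Z_0^{j\to i}$. Let $\bar Z$ and $\bar Z_0$ be the same integrals with $Y_t$ and $Y^0_t$ replaced by their conditional expectations given $\F_t$. By the Markov property these conditional expectations are jointly measurable functions of $t$ and the potentials at time $t$.

\begin{lemma}\label{lem:conc}
Each of $\Prob(|Z-\bar Z|\ge\varepsilon)$ and $\Prob(|Z_0-\bar Z_0|\ge\varepsilon)$ is at most $2e^{-\omega T}$.
\end{lemma}

\begin{proof}
The variables $Y_t$ and $Y^0_t$ are $\F_{t+3\Delta}$-measurable and bounded in absolute value by $B=n^n(\beta\Delta)^{-n-2}$. We treat $Y_t$; the other case is identical.

For $y\in[0,3\Delta)$, let $S_y$ be the sum of $Y_t-\E(Y_t\mid\F_t)$ over the points $t\le T-3\Delta$ of the progression $y,\,y+3\Delta,\,y+6\Delta,\dots$ It is a sum of at most $T/(3\Delta)$ martingale differences. Hoeffding's lemma gives, for real $\lambda$,
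\[
\E e^{\lambda S_y}\le\exp\{\lambda^2B^2T/(6\Delta)\}.
\]
By Jensen's inequality the same bound holds for the average of $S_y$ over $y$, which equals $T(Z-\bar Z)/(3\Delta)$. Chernoff's bound now yields $2\exp\{-\varepsilon^2T/(6\Delta B^2)\}=2e^{-\omega T}$.
\end{proof}

It remains to locate $\bar Z$. Assumption~\ref{ass}(2) gives $\int_0^{T-3\Delta}m_t\,dt\le3d\beta\Delta T$. By \eqref{eq:mean} and \eqref{eq:param},
\begin{equation}\label{eq:bias}
\Big|\bar Z-\frac1T\int_0^{T-3\Delta}\pi_t\theta_t\,dt\Big|\le e^{-sn}+2^n(6d+3)\beta\Delta\le2\varepsilon .
\end{equation}
If $j\notin\V^i$, this says that $|\bar Z|\le2\varepsilon$.

Let $j\in\V^i_\pm$, and integrate \eqref{eq:signal} over $t\in[0,T-3\Delta]$. The kernel $ny^{n-1}/\Delta^n$ is a probability density on $[0,\Delta]$, so every time in $[3\Delta,T-\Delta]$ receives total weight one. Using Assumption~\ref{ass}(3), $|f_1-f_0|\le\beta$ and $\beta T\ge1$, we find
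\[
\pm\frac1T\int_0^{T-3\Delta}\pi_t\theta_t\,dt\ge\frac{s^2}{2\beta T}\int_{3\Delta}^{T-\Delta}|f_1-f_0|
\ge\frac{s^2}2\Big(\tau-\frac{4\Delta}T\Big)\ge7\varepsilon .
\]
Hence $\pm\bar Z\ge5\varepsilon$. In each case $j$ is classified correctly on the event $|Z-\bar Z|<\varepsilon$, and Lemma~\ref{lem:conc} applies.

Finally, $n$ and $\log(1/\varepsilon)$ are $O(\log(2/\tau))$, and $\log(1/(\beta\Delta))=O(\log(2d/\tau))$, with constants depending only on $s$. This gives the inequality in \eqref{eq:omega}. \qed

\begin{proof}[Proof of Corollary \ref{cor:weight}]
Let $\rho=\varphi_i(w_{j\to i})/\varphi_i(0)-1$. Then $f_1-f_0=\rho f_0$ and $|\rho|\le1/s$. By \eqref{eq:theta} and \eqref{eq:mass}, $\theta_t=\rho(1-q_t)$ with $0\le q_t\le\varepsilon$. So \eqref{eq:bias} gives $|\bar Z-\rho\bar Z_0|\le2\varepsilon+\varepsilon/s$. Moreover $\bar Z_0\ge\frac{s^2}2(1-3\Delta/T)\ge s^2/2-\varepsilon$.

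Outside the two events of Lemma~\ref{lem:conc} we therefore have $|Z-\rho Z_0|\le5\varepsilon/s$ and $Z_0\ge3s^2/8$. Hence $|Z/Z_0-\rho|\le40\varepsilon/(3s^3)\le\tau/s$.
\end{proof}

\section{Proof of Theorem \ref{th:lower}}

After a change of time we may take $\beta=1$ and $\alpha=s$. We first work in one short window, where we find two random drives under which the connected pair and the unconnected pair have almost the same law. We then repeat the window independently.

Let $M$ be an integer, large in terms of $s$. It will be of order $\log(1/\tau)$. Set
\[
r=e^{-M},\qquad\eta=e^{-M^2/3},\qquad C_0=\Big(\frac{36}{1-s}\Big)^2,\qquad\gamma=e^{-8M}C_0^{-M}.
\]
A spike in the window is a point $x$ of $X=[0,r)\times\{i,j\}$, with time $t(x)$. We give $X$ the product of Lebesgue and counting measure. A \emph{configuration} $\xi$ is a finite subset of $X$ with distinct times; $\min\xi$ and $\max\xi$ are its first and last points. For $u:X\to\mathbb C$ write $u^\xi=\prod_{x\in\xi}u(x)$. Let $\mu$ be the finite measure on configurations defined by
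\[
\int f\,d\mu=\sum_{l\ge0}\frac1{l!}\int_{X^l}f(\{x_1,\dots,x_l\})\,dx_1\cdots dx_l .
\]

Let $\mathcal A$ be the set of Borel functions $g:X\to[s,(1+s)/2]$. These are the possible drives. The law $P_g$ of two unconnected neurons with rates $g(t,i)$ and $g(t,j)$ has $\mu$-density $e^{-\int g}g^\xi$.

For the connected pair, let $H\subset[0,r)$ be the set of spike times of the unrecorded inputs of $i$. Call $H$ \emph{admissible} if it meets $[0,r/2)$ and $|H|\le8M^2$. Let $\chi=\1_{[r/2,r)}$. Put $\zeta(t)=0$ if the last point of $H\cup\xi$ strictly before $t$ is a spike of $i$, and $\zeta(t)=1$ otherwise. Let $Q_{g,H}$ be the law of $\xi$ when $j$ has intensity $g(t,j)$ and $i$ has intensity
\[
g(t,i)+\gamma\chi(t)\zeta(t).
\]
By the likelihood formula for point processes \cite[Chapter 7]{DVJ}, its $\mu$-density is $e^{-\int g}g^\xi e^{\ell(\xi)}$, where
\begin{equation}\label{eq:ell}
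\ell(\xi)=\sum_{x\in\xi}c(x)\zeta(t(x))-\gamma\int_0^r\chi\zeta,
\end{equation}
with $c(t,i)=\chi(t)\log(1+\gamma/g(t,i))$ and $c(t,j)=0$. All intensities are at most $1$, so all these densities are at most $1$. Let $Q_g$ be the average of $Q_{g,H}$ when $H$ is a Poisson process of rate $\kappa=2M^2/r$ conditioned to be admissible.

We shall discard a small set of configurations. Let $b_k(x)$ be the $k$-th binary digit of $t(x)/r$. For points with distinct times, let $k(x,y)$ be the first index at which their digits differ. Define
\[
\G=\Big\{\xi:\ |\xi|\le M,\ \ \sum_{y\in\xi\setminus\{x\}}k(x,y)\le M^2\ \text{ for all }x\in\xi\Big\}.
\]
Every subset of a configuration in $\G$ belongs to $\G$.

\begin{lemma}\label{lem:good}
$\mu(\G^c)\le\eta$.
\end{lemma}

\begin{proof}
First, $\mu(|\xi|>M)\le(2r)^{M+1}e^{2r}\le4e^{-M^2}$. Next, for fixed $x$ the set $\{y:k(x,y)=k\}$ has measure $2r2^{-k}$, so $\int_X2^{k(x,y)/2}dy\le5r$. By Markov's inequality, the second condition fails on a set of measure at most
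\[
2^{-M^2/2}\int\sum_{x\in\xi}\ \prod_{y\in\xi\setminus\{x\}}2^{k(x,y)/2}\,d\mu\le2^{-M^2/2}\,2r\,e^{5r}.
\]
Since $\frac12\log2>\frac13$, the sum of the two bounds is at most $\eta$ for large $M$.
\end{proof}

For $f:\G\to\mathbb C$, let $\|f\|$ be the infimum of $\sum_m|a_m|$ over all representations
\[
f(\xi)=\sum_{m\ge1}a_mu_m^\xi\qquad(\xi\in\G),
\]
where the $u_m:X\to\mathbb C$ are Borel and $|u_m|\le1$. This norm is countably subadditive. It satisfies $\|fh\|\le\|f\|\,\|h\|$, because $u^\xi v^\xi=(uv)^\xi$. In particular $\|e^f-1\|\le e^{\|f\|}-1$.

The next lemma is the main step. It says that the order of the spikes can be read from such products at a cost exponential in $M$, although the spikes may be as close as $2^{-M^2}r$.

\begin{lemma}\label{lem:max}
Let $f:X\to\mathbb C$ be Borel, with $|f|\le1$. The functions $\xi\mapsto f(\max\xi)$ and $\xi\mapsto f(\min\xi)$, set to $0$ at the empty configuration, have norm at most $e^{3M}$.
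\end{lemma}

\begin{proof}
We treat the maximum. For the minimum, exchange the digits $0$ and $1$. The \emph{profile} of a nonempty $\xi\in\G$ is the sequence $\nu=(\nu_k)_{k\ge1}$, where $\nu_k$ is the number of points $y\in\xi\setminus\{\max\xi\}$ with $k(\max\xi,y)=k$. It satisfies $\sum_kk\nu_k\le M^2$. The number of sequences with this property is at most
\[
e^M\prod_{k\ge1}(1-e^{-k/M})^{-1}=\exp\Big\{M+\sum_{l\ge1}\frac1{l(e^{l/M}-1)}\Big\}\le e^{(1+\pi^2/6)M}\le e^{3M}.
\]
It is thus enough to show, for each such $\nu$, that $f(\max\xi)\,\1\{\xi\text{ has profile }\nu\}$ has norm at most $1$.

Let $S=\{k:\nu_k>0\}$. For $x\in X$, let $\sigma(x)$ be the least $k\in S$ with $b_k(x)=0$, and put $\sigma(x)=\infty$ if there is none. Let $[x]_k$ be the word formed by the first $k-1$ digits of $x$. We claim that $\xi$ has profile $\nu$ if and only if
\begin{itemize}
\item[(a)] exactly one point $x\in\xi$ has $\sigma(x)=\infty$, and
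\item[(b)] for each $k\in S$, exactly $\nu_k$ points $y\in\xi$ have $\sigma(y)=k$, and all of them satisfy $[y]_k=[x]_k$;
\end{itemize}
and that in this case $x=\max\xi$.

Suppose that $\xi$ has profile $\nu$, and put $x=\max\xi$. If $k(x,y)=k$, then $b_k(x)=1$ and $b_k(y)=0$. Hence $x$ has digit $1$ at every index in $S$. Such a point $y$ agrees with $x$ before index $k$, so $\sigma(y)=k$. This gives (a) and (b). Conversely, under (a) and (b) every $y\ne x$ first differs from $x$ at the index $\sigma(y)$, where its digit is $0$. So $x=\max\xi$ and the profile is $\nu$.

Now take independent variables $z_0$ and $z_{k,w}$, for $k\in S$ and $w\in\{0,1\}^{k-1}$, uniform on the roots of unity of order dividing $M^2+1$. Define
\[
u(x)=\begin{cases}z_{k,[x]_k},&\sigma(x)=k<\infty,\\[1mm]
z_0\,f(x)\prod_{k\in S}z_{k,[x]_k}^{-\nu_k},&\sigma(x)=\infty,\end{cases}
\]
and consider $\E(z_0^{-1}u^\xi)$ for $\xi\in\G$. Averaging over $z_0$ gives zero unless (a) holds. When (a) holds, the exponent of $z_{k,w}$ is
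\[
\#\{y\in\xi:\sigma(y)=k,\ [y]_k=w\}-\nu_k\1\{w=[x]_k\}.
\]
It has absolute value at most $M^2$, and all these exponents vanish exactly when (b) holds. Therefore
\[
\E(z_0^{-1}u^\xi)=f(\max\xi)\,\1\{\xi\text{ has profile }\nu\}.
\]
The left side is a finite average of products with $|u|\le1$, so it has norm at most $1$.
\end{proof}

\begin{lemma}\label{lem:ell}
For $g\in\mathcal A$ and admissible $H$, the function $\ell$ has a version with $\|e^\ell-1\|\le2e^{-M}C_0^{-M}$.
\end{lemma}

\begin{proof}
We first bound sums over subsets. For $f:\G\to\mathbb C$ put $\Sigma f(\xi)=\sum_{A\subset\xi}f(A)$. If $f(A)=u^A$, then
\[
\Sigma f(\xi)=(1+u)^\xi=2^{|\xi|}\Big(\frac{1+u}2\Big)^\xi .
\]
For $0\le l\le M$, the indicator of $|\xi|=l$ on $\G$ is the average of $z^{|\xi|-l}$ over the solutions of $z^{M+1}=1$, so it has norm at most $1$. Hence $2^{|\xi|}$ has norm at most $2^{M+1}$. As $\G$ is closed under taking subsets, it follows that
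\begin{equation}\label{eq:subsets}
\|\Sigma f\|\le2^{M+1}\|f\| .
\end{equation}

Consider the intervals $J=(h,h')$, where $h\in H$ and $h'$ is the next point of $H\cup\{r\}$. They cover $[r/2,r)$ up to a finite set. Let $\1_i$ be the indicator that a point is a spike of $i$. For $t\in J$,
\[
1-\zeta(t)=\sum_{\emptyset\ne A\subset\xi\cap(h,t)}(-1)^{|A|-1}\,\1_i(\min A),
\]
where intersections refer to times. Indeed, the terms with a given minimum $y$ cancel unless $y$ is the last point before $t$.

Insert this identity in \eqref{eq:ell}. In the sum over $x$, adjoin $x$ to $A$ as its maximum; the terms $c(x)$ supply the singletons. In the integral, integrate over $t>t(\max A)$. For $\mu$-almost every $\xi$ this gives
\[
\ell(\xi)=-\frac{\gamma r}2+\sum_J\ \sum_{\emptyset\ne A\subset\xi\cap J}(-1)^{|A|-1}\,\1_i(\min A)\,e_J(\max A),
\]
where $e_J(x)=c(x)+\gamma\int_{t(x)}^{h'}\chi$ for $t(x)\in J$, and $e_J=0$ elsewhere. We take the right side as our version of $\ell$.

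We have $|e_J|\le2\gamma/s$, and the factor $(-1)^{|A|}\1\{A\subset J\}$ has the form $u^A$ with $|u|\le1$. There are at most $8M^2$ intervals. By Lemma~\ref{lem:max} and \eqref{eq:subsets},
\[
\|\ell\|\le\gamma+8M^2\cdot2^{M+1}\cdot e^{6M}\cdot\frac{2\gamma}s\le\gamma e^{7M}=e^{-M}C_0^{-M}
\]
for large $M$. The claim follows from $e^y-1\le2y$ on $[0,1]$.
\end{proof}

The products in this expansion are complex, whereas drives are real and lie in a fixed interval. Polynomial extrapolation and duality bridge this gap.

\begin{lemma}\label{lem:mix}
There are a finite mixture $\bar P$ of the laws $P_g$ and a finite mixture $\bar Q$ of the laws $Q_g$, $g\in\mathcal A$, whose total variation distance is at most $3\eta$.
\end{lemma}

\begin{proof}
Fix a measurable function $\psi$ of the configuration, with values in $[0,1]$. Let $m_-$ and $m_+$ be the infimum and supremum of $P_g\psi=\int\psi\,dP_g$ over $\mathcal A$, and put $D=m_+-m_-+\eta$. For bounded Borel $u:X\to\mathbb C$ define
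\[
\Psi(u)=\int_\G(\psi(\xi)-m_-)\,u^\xi\,d\mu(\xi).
\]
For $g\in\mathcal A$, Lemma~\ref{lem:good} gives $|\Psi(g)|\le e^{2r}(m_+-m_-)+\eta\le2D$. We claim that
\begin{equation}\label{eq:complex}
|\Psi(u)|\le2D\,C_0^M\qquad\text{whenever }|u|\le1 .
\end{equation}

We use Bernstein's inequality: a complex polynomial $R$ of degree at most $M$ satisfies
\[
|R(z)|\le(2|z|+1)^M\max_{[-1,1]}|R|,\qquad z\in\mathbb C .
\]
(It follows from the maximum principle for $w^{-M}R((w+w^{-1})/2)$ on $|w|\ge1$.) Let $g_0$ be the midpoint of $[s,(1+s)/2]$ and $\lambda=(1-s)/4$ its half-length. Put $v_1=(\operatorname{Re}u-g_0)/4$ and $v_2=(\operatorname{Im}u)/4$, so that $|v_1|+|v_2|\le1$. The function
\[
R(z_1,z_2)=\Psi(g_0+\lambda z_1v_1+\lambda z_2v_2)
\]
is a polynomial of degree at most $M$, because $|\xi|\le M$ on $\G$. It is bounded by $2D$ on $[-1,1]^2$, and it equals $\Psi(u)$ at $(4/\lambda,\,4\sqrt{-1}/\lambda)$. Applying the inequality in each variable gives $|\Psi(u)|\le2D(9/\lambda)^{2M}$, which is \eqref{eq:complex}.

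Now fix $g\in\mathcal A$ and an admissible $H$. Both laws have total mass one and density at most $1$, so
\[
Q_{g,H}\psi-P_g\psi\le\eta+e^{-\int g}\int_\G(\psi-m_-)\,g^\xi\,(e^{\ell}-1)\,d\mu .
\]
If $e^\ell-1=\sum_ma_mu_m^\xi$ on $\G$, the last integral is $\sum_ma_m\Psi(gu_m)$. By Lemma~\ref{lem:ell} and \eqref{eq:complex}, its absolute value is at most $4e^{-M}D\le D$. Averaging over $H$ gives $Q_g\psi\le P_g\psi+m_+-m_-+2\eta$. Taking the infimum over $g$, we obtain
\begin{equation}\label{eq:dual}
\inf_{g\in\mathcal A}Q_g\psi\le\sup_{g\in\mathcal A}P_g\psi+2\eta .
\end{equation}

The densities of the differences $\bar Q-\bar P$ of finite mixtures form a convex subset of $L^1(\mu)$. Suppose that it misses the open ball of radius $6\eta$ about $0$. The Hahn--Banach theorem then provides a real $\psi'$ with $|\psi'|\le1$ such that $\bar Q\psi'-\bar P\psi'\ge6\eta$ for all $\bar P$ and $\bar Q$. The function $\psi=(1+\psi')/2$ contradicts \eqref{eq:dual}. So some difference has $L^1$ norm less than $6\eta$, which proves the lemma.
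\end{proof}

We can now build the networks. Let $c_1=1/(10+\log C_0)$ and $M=\lfloor c_1\log(1/\tau)\rfloor$, with $\tau$ small. Put $\Lambda=2M^2$, and place windows $[l\Lambda,l\Lambda+r)$ for $0\le l<\lfloor T/\Lambda\rfloor$. Note that $T\ge1/\tau\ge\Lambda$. Under each hypothesis, draw a drive independently in every window from the corresponding mixture in Lemma~\ref{lem:mix}. Call the resulting function $g$, and set $g=s$ outside the windows. Extend $\chi$ to be the indicator of the second halves of the windows.

Under the null hypothesis, $i$ and $j$ are unconnected and have rates $g(t,i)$ and $g(t,j)$. Every realization is a network in $\mathcal M_0$.

Under the alternative, add an unrecorded neuron $k$ without inputs, whose rate is $\kappa$ inside the windows and $0$ outside. Let $w_{j\to i}=w_{k\to i}=1$, let all other weights and all initial potentials vanish, and set
\[
\phi_j(t,u)=g(t,j),\qquad\phi_i(t,u)=g(t,i)+\gamma\chi(t)\1\{u>0\}.
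\]
Assumption~\ref{ass}(1) holds. Part (2) holds because $|\V^i|=2$ and $\kappa r=\Lambda$. Part (3) holds because
\[
\frac1T\int_0^T\gamma\chi\ge\frac{\gamma r}{4\Lambda}\ge\gamma e^{-2M}=e^{-M/c_1}\ge\tau .
\]
Every realization is therefore a network in $\mathcal M_1$.

The spikes of $k$ in a given window fail to be admissible with probability at most
\[
e^{-M^2}+\Prob\big(\operatorname{Poisson}(2M^2)>8M^2\big)\le2e^{-M^2}.
\]
Condition on admissibility in every window. We have $U^i(t-)>0$ exactly when the last spike of $i$, $j$ or $k$ before $t$ exists and is not a spike of $i$. In the second half of a window this last spike lies in the same window, so $\1\{U^i(t-)>0\}=\zeta(t)$ there. At all other times the intensities do not depend on the past. The observed configurations in the windows are thus independent, each with law $\bar Q$. Under the null hypothesis they are independent with law $\bar P$. Outside the windows, both hypotheses give independent Poisson processes of rate $s$.

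There are at most $T/r$ windows. The total variation distance between the two laws of the observations is therefore at most
\[
\frac Tr\big(3\eta+2e^{-M^2}\big)\le5\,T\,e^{M-M^2/3}.
\]
For $T\le e^{M^2/4}$ and $M$ large, this is at most $1/10$. The sum of the two error probabilities of any test is then at least $9/10$. Since $M\ge\frac12c_1\log(1/\tau)$, the first two assertions follow with $c=c_1^2/16$.

Finally suppose that $d\ge\tau^{-a}$. Decrease $c_1$ if necessary so that $c_1\le a/2$; then $\lceil\kappa\rceil+1\le e^{2M}\le d$ for large $M$. Replace $k$ by $\lceil\kappa\rceil$ unrecorded neurons, each with weight $1$ on $i$ and constant rate $\kappa/\lceil\kappa\rceil\in[s,1]$. Their superposition is again a Poisson process of rate $\kappa$ in each window, and the rest of the proof is unchanged. \qed

\end{document}
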